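# R-equivalence on homogeneous spaces over two-dimensional geometric fields

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $k$ be a field of characteristic zero, $G$ a connected linear $k$-group, and $X$ a homogeneous space of $G$ with connected geometric stabilizer and with a $k$-point $e$. Let $X_c$ be a smooth projective compactification of $X$, and let $F$ be the $k$-torus with character group $\mathrm{Pic}(\overline X_c)$. Colliot-Thélène and Kunyavskiĭ [CT/K] proved that $F$ is flasque. Evaluating the universal torsor that is trivial at $e$ gives a map
$$\rho : X_c(k)/R\longrightarrow H^1(k,F).$$
They showed that $\rho$ is onto when $k$ is a "good" field of cohomological dimension at most 2, and asked whether it is bijective ([CT/K], Theorem 6.1 and Question 6.2). They list four families of good fields, over each of which a positive answer would make $X_c(k)/R$ finite. Two families are arithmetic: $p$-adic fields and totally imaginary number fields. Two are geometric: fraction fields of strictly henselian local rings of dimension 2, and function fields of complex surfaces.

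When $X$ is a group, $\rho$ is bijective ([CT/San1] for tori; [Gi], [CTGiPa], [B/K], [CT1] in general). For homogeneous spaces, the surjectivity has been revisited by Pirani [Pi]. Injectivity requires the construction of rational curves, hence of points over $k(t)$. That field has cohomological dimension 3, so the existence theorems available over $k$ fail there.

*We answer the question affirmatively, for all homogeneous spaces with connected stabilizer, over the first of the two geometric families. Over the second, we answer it with rational equivalence in place of $R$-equivalence.*

We consider fields $k=\mathrm{Frac}(\mathcal O)$ of the following two types.

**(a)** $\mathcal O$ is an excellent henselian local domain of dimension 2, with algebraically closed residue field $k_0$ of characteristic zero. An example is any finite extension $k$ of $\mathbb C((x,y))$.

**(b)** $\mathcal O=\kappa[[\pi]]$, where $\kappa$ has transcendence degree 1 over an algebraically closed field $k_0$ of characteristic zero, or $\kappa=k_0((x))$.

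Our main result is the following (Theorem 5.1).

**Theorem A.** *Let $k$ be of type* (a) *or* (b). *Let $X$ be a homogeneous space of a connected linear $k$-group, with connected geometric stabilizer and with a $k$-point. Then $\rho: X_c(k)/R\to H^1(k,F)$ is bijective.*

In particular, $X_c(k)/R$ is finite for $k$ of type (a). If $G$ is semisimple simply connected and the stabilizer is connected and semisimple, it is a single point.

The main ingredient is the following theorem on torsors (Theorem 4.3).

**Theorem B.** *Let $k$ be of type* (a) *or* (b), *with $\mathcal O$ complete and normal. Let $H$ be a connected linear $k$-group, and let $1\to H^{\rm tor}\to F_1\to P\to 1$ be an exact sequence of tori with $F_1$ flasque and $P$ quasitrivial. Suppose that $\xi\in H^1(k,H)$ has trivial image in $H^1(k,F_1)$. Then some class in $H^1(k(t),H)$ equals $\xi$ over $k((t))$ and is trivial over $k((1/t))$.*

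The idea is to work first over an algebraic closure of $k_0(t)$. This brings the dimension back to 2, where the theorems of de Jong and of de Jong, He and Starr apply. The resulting torsor lives over a curve of uncontrolled genus. We keep only its restriction to a formal disc, modify it along the boundary of the disc, and glue it to the trivial torsor on the complementary disc.

The first half of this argument also works for function fields of surfaces (Theorem 6.2).

**Theorem C.** *Let $k$ be the function field of a surface over an algebraically closed field $k_0$ of characteristic zero, and let $X$ be as in Theorem A.*

(i) *Two points of $X_c(k)$ are rationally equivalent if and only if they have the same image in $H^1(k,F)$. The rational equivalence classes of $k$-points thus form a finite set, in bijection with $H^1(k,F)$.*

(ii) *If $k_0=\mathbb C$, each fibre of $\rho$ is a single point or has the cardinality of the continuum. Hence $X_c(k)/R$ is finite if and only if $\rho$ is bijective.*

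We do not know which alternative holds in (ii). For function fields of surfaces, the question on $R$-equivalence itself therefore remains open. The two arithmetic families are not treated here.

## §1. Reminders and preliminaries

All fields have characteristic zero. For a connected linear group $H$, we write $H^{\rm tor}$ for its largest toric quotient. A connected linear group is *quasitrivial* if its reductive quotient is an extension of a quasitrivial torus by a simply connected semisimple group.

If $X=G/H$ and $y\in X(K)$, we write $\mathrm{cl}(y)\in H^1(K,H)$ for the class of the fibre of $G\to X$ at $y$. This identifies $G(K)\backslash X(K)$ with the kernel of $H^1(K,H)\to H^1(K,G)$.

Following [CT/K, 4.1.1], a field $K$ is *good* if $\mathrm{cd}(K)\le 2$, index equals exponent over all finite extensions of $K$, and $H^1(K,G)=1$ for every quasitrivial $K$-group $G$. We call a field *geometric* if it has transcendence degree at most 2 over some algebraically closed subfield. Every algebraic extension of a geometric field is geometric.

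**Theorem 1.1** (known results).

(i) *Geometric fields, fields of type* (a), *and fields $l((z))$ with $\mathrm{cd}(l)\le1$ are good.*

(ii) *Over a good field, a homogeneous space of a quasitrivial group with connected semisimple geometric stabilizer has a rational point.*

(iii) *If $G$ is quasitrivial over a good field $k$, and $G_c$ is a smooth compactification of $G$, then $G_c(k)/R$ is a single point.*

*References.* For (i), see [CTGiPa, §1], [dJ] and, for type $E_8$, [dJHS]. Geometric fields that are not finitely generated follow by passage to the limit. For (ii), see [CT/K, 4.1 (vi) and 4.1.1]. For (iii), see [CTGiPa, §4], Gille's appendix to [B/K], and [CT1, Thm. 6.2]. ∎

**Lemma 1.2.** *Let $K$ be good and $H$ a connected reductive $K$-group whose derived group $S$ is simply connected. Put $T=H/S$. Then $H^1(K,H)\to H^1(K,T)$ is bijective.*

*Proof.* Injectivity follows by twisting, since every form of $S$ has trivial $H^1$. For surjectivity, embed $H$ in $\mathrm{GL}_N$. Then $W=\mathrm{GL}_N/S$ is a $T$-torsor over $Y=\mathrm{GL}_N/H$. Given a $T$-torsor $\mathcal T$ over $K$, consider the variety of pairs consisting of a point $z$ of $Y$ and an isomorphism $\mathcal T\simeq W_z$. It is a homogeneous space of $\mathrm{GL}_N$ with geometric stabilizer $S$, so it has a $K$-point by Theorem 1.1 (ii). ∎

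**Lemma 1.3.** *Let $k$ be good, $G$ quasitrivial, and $X=G/H$.*

(i) *If $y\in X(k)$ and $g\in G(k((z)))$, the specialization of $gy$ in $X_c(k)$ is $R$-equivalent to $y$.*

(ii) *Every point of $X_c(k)$ is $R$-equivalent to a point of $X(k)$.*

*Proof.* (i) Extend the orbit map of $y$ to a morphism $G_c\to X_c$. The specialization of $g$ in $G_c(k)$ is $R$-equivalent to $1$ by Theorem 1.1 (iii).

(ii) A point of $X_c(k)$ is the specialization of some $\tilde x\in X(k((z)))$. By [Fl, Prop. 5.4], $H^1(k,H)$ maps bijectively to the $H^1$ of the field of Puiseux series over $k$. So over some $k((z^{1/n}))$, the class $\mathrm{cl}(\tilde x)$ comes from $H^1(k,H)$. As $H^1(k,G)=1$, it equals $\mathrm{cl}(y)$ for some $y\in X(k)$. Now apply (i). ∎

**Lemma 1.4.** *Let $x,y\in X(k)$ satisfy $\rho(x)=\rho(y)$. Let $H$ be the stabilizer of $x$, assumed connected, and let $1\to H^{\rm tor}\to F_1\to P\to1$ be as in Theorem B. Then $\mathrm{cl}(y)\in H^1(k,H)$ has trivial image in $H^1(k,F_1)$.*

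*Proof.* The $H$-torsor $G\to X$ induces an $F_1$-torsor on $X$, trivial at $x$. Since $F_1$ is flasque, this torsor extends to $X_c$ ([CT/San3, Thm. 2.2]). Up to a constant class, every $F_1$-torsor on $X_c$ is induced from the universal torsor by a homomorphism $F\to F_1$ ([CT/San2, (2.0.2)]). Hence its fibres at $x$ and $y$ are isomorphic. ∎

## §2. Reduction of the structure group

Call a connected reductive group *standard* if its derived group is simply connected and its toric quotient is the kernel of a surjection of quasitrivial tori. We show that the classes in Theorem B come from standard groups.

**Lemma 2.1.** *Let $E$ be a field with $\mathrm{cd}(E)\le2$, let $M$ be a finite Galois module, and let $\omega\in H^2(E,M)$. Then $E^\times$ is generated by norms from the finite extensions of $E$ that kill $\omega$.*

*Proof.* Consider the assertion for all finite extensions of $E$ and all classes at once. By transitivity of norms, it is stable under extensions of modules. So we may assume that $M$ is killed by a prime $p$. For $M=\mu_p$ it follows from the surjectivity of reduced norms in cohomological dimension 2 ([Su, Cor. 24.9]).

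For each prime $\ell$, Sylow's theorem gives an extension $E_\ell/E$ of degree prime to $\ell$ with the following property. If $\ell\ne p$, it kills $\omega$. If $\ell=p$, it makes $M$ a successive extension of copies of $\mu_p$. In both cases the subgroup generated by the norms in question contains $N_{E_\ell/E}(E_\ell^\times)$. Its quotient is therefore killed by all the degrees $[E_\ell:E]$, and so is trivial. ∎

For a finitely generated Galois module $M$, put
$$h^i(k,M)=\mathbb H^i(k,M\otimes^{\mathbf L}\overline k^\times).$$
If $M$ is the cocharacter lattice $T_*$ of a torus $T$, this is $H^i(k,T)$. If $M$ is finite, then $h^1(k,M)=H^2(k,M(1))$. For $E/k$ finite there is a cup product $H^1(E,M)\times E^\times\to h^1(E,M)$. Let $D(M)\subset h^1(k,M)$ be the subgroup generated by all the elements $\mathrm{Cor}_{E/k}(\chi\cup b)$.

**Lemma 2.2.** *Suppose $\mathrm{cd}(k)\le2$. Let $T$ be the torus with $T_*=M/M_{\rm tors}$, and let $1\to T\to F_1\to P\to1$ be an exact sequence of tori with $P$ quasitrivial. Then the kernel of $h^1(k,M)\to H^1(k,F_1)$ is contained in $D(M)$.*

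*Proof.* We establish three facts.

First, $D(M_{\rm tors})=h^1(k,M_{\rm tors})$. Indeed, corestriction is onto in degree 2 for finite modules. So we may pass to an extension that splits $M_{\rm tors}$ and contains enough roots of unity. There the claim is the Merkurjev–Suslin theorem.

Second, the image of $\partial:P(k)\to H^1(k,T)$ lies in $D(T_*)$. Indeed, $P(k)$ is generated by elements $\mathrm{Cor}_{E/k}(\lambda\cup b)$ with $\lambda\in H^0(E,P_*)$, and $\partial$ is compatible with corestriction and cup products.

Third, $D(M)\to D(T_*)$ is onto. Let $\chi\in H^1(E,T_*)$ and $b\in E^\times$, and let $\omega\in H^2(E,M_{\rm tors})$ be the obstruction to lifting $\chi$ to $H^1(E,M)$. By Lemma 2.1 we can write $b=\prod_jN_{E_j/E}(b_j)$, where each $E_j$ kills $\omega$. Then $\chi\cup b=\sum_j\mathrm{Cor}_{E_j/E}(\chi_{E_j}\cup b_j)$, and each $\chi_{E_j}$ lifts.

The lemma now follows from the exact sequence $h^1(k,M_{\rm tors})\to h^1(k,M)\to H^1(k,T)$. ∎

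**Proposition 2.3.** *Let $k$ be good, $H$ a connected linear $k$-group, and $F_1$ as in Theorem B. Suppose that $\xi\in H^1(k,H)$ has trivial image in $H^1(k,F_1)$. Then there are a standard group $H'$ and a homomorphism $H'\to H$ such that $\xi$ comes from $H^1(k,H')$.*

*Proof.* Replacing $H$ by a Levi subgroup, we may assume that $H$ is reductive. Let $H^{\rm sc}$ be the simply connected cover of its derived group. Choose a maximal $k$-torus $T_H\subset H$, with inverse image $T^{\rm sc}\subset H^{\rm sc}$, and put $M=T_{H*}/T^{\rm sc}_*$. Then $M/M_{\rm tors}=H^{\rm tor}_*$.

Borovoi's abelianization map $\mathrm{ab}:H^1(k,H)\to h^1(k,M)$ is functorial in $H$, and its fibres are covered by the sets $H^1(k,-)$ of inner forms of $H^{\rm sc}$ ([Bo, §3]). It is therefore injective. By Lemma 2.2,
$$\mathrm{ab}(\xi)=\sum_i\mathrm{Cor}_{E_i/k}(\chi_i\cup b_i).$$

Choose a finite Galois extension $L/k$, with group $\Delta$, which contains the $E_i$ and splits $M$ and the $\chi_i$. Put $\Delta_i=\mathrm{Gal}(L/E_i)$, and let $I_i\subset\mathbb Z[\Delta_i]$ be the augmentation ideal. A cocycle representing $\chi_i$ is the image of the cocycle $\sigma\mapsto\sigma-1$ under a $\Delta_i$-homomorphism $I_i\to M$. Inducing these homomorphisms gives a $\Delta$-homomorphism
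$$M'=\bigoplus_i\mathrm{Ker}\big(\mathbb Z[\Delta]\to\mathbb Z[\Delta/\Delta_i]\big)\longrightarrow M.$$
Each $\chi_i$ lifts to $H^1(E_i,M')$. Hence $\mathrm{ab}(\xi)$ comes from $h^1(k,M')$.

Let $T_1$ be the torus with cocharacter lattice $T_{H*}\times_MM'$. It contains $T^{\rm sc}$ and maps to $T_H$, so it acts on $H^{\rm sc}$. Put
$$H'=(H^{\rm sc}\rtimes T_1)/\{(a,a^{-1}):a\in T^{\rm sc}\}.$$
The subgroup by which we divide is central and maps trivially to $H$. The group $H'$ has derived group $H^{\rm sc}$ and maximal torus $T_1$, and $H'^{\,\rm tor}_*=M'$. So $H'$ is standard, and $H'\to H$ induces the given map $M'\to M$.

By Lemma 1.2, $H^1(k,H')\to h^1(k,M')$ is onto. The injectivity of $\mathrm{ab}$ for $H$ completes the proof. ∎

## §3. Torsors under quasitrivial groups over $k(t)$

In this section $k$ is of type (a) or (b), and $\mathcal O$ is complete and normal, with maximal ideal $\mathfrak m$. Finite extensions of $k$ are of the same type.

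The next lemma is a variant of the argument of [CTOjPa] on the maximal abelian extension of $k$.

**Lemma 3.1.** *For every nonzero $f\in\mathfrak m$, the field $k_\infty=\bigcup_nk(f^{1/n})$ has cohomological dimension at most 1.*

*Proof.* In type (b), $k_\infty$ is henselian, its value group is divisible, and its residue field is algebraic over $\kappa$. This gives the result.

Consider type (a). The hypotheses are stable under finite extension, so it suffices to show that any $\alpha\in\mathrm{Br}(k)$ dies in $k_\infty$. Let $m$ be the order of $\alpha$. Take a regular projective model $\mathcal X\to\mathrm{Spec}\,\mathcal O$ on which $\mathrm{div}(f)$ and the ramification of $\alpha$ are contained in a strict normal crossings divisor $D$. The function $f$ vanishes on the closed fibre. Thus a component $Z$ of $D$ not in $\mathrm{div}(f)$ is the spectrum of a complete discrete valuation ring with residue field $k_0$, and $f|_Z$ has positive valuation.

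Let $r$ be a common multiple of these valuations and of the multiplicities of $\mathrm{div}(f)$. Put $k'=k(f^{1/mr})$. Let $w$ be a discrete valuation of $k'$ whose ring contains $\mathcal O$. We claim that $\alpha$ is unramified at $w$.

Suppose that the centre of $w$ on $\mathcal X$ is a curve $Z$, which we may take to lie in $D$. If $Z\subset\mathrm{div}(f)$, the ramification index of $w$ is divisible by $m$. Otherwise the residue field of $w$ contains an $m$-th root of a uniformizer of $Z$. In both cases the residue of $\alpha$ dies.

Suppose that the centre is a closed point. Let $s_1,s_2$ be regular parameters there with $D\subset\{s_1s_2=0\}$. Over the fraction field of the henselization, $\alpha$ is a multiple of the symbol $(s_1,s_2)_m$. Moreover $f$ is a unit times $s_1^as_2^b$, with $(a,b)\ne(0,0)$ and $\gcd(a,b)\mid r$. The henselization of $k'$ at $w$ therefore contains an $m$-th root of a monomial $s_1^{a'}s_2^{b'}$ with $\gcd(a',b')=1$. This splits the symbol.

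So $\alpha_{k'}$ is unramified on a regular projective model of $k'$. The Brauer group of such a model is zero ([CTOjPa, §1]). ∎

Lifting rational curves by means of the Raghunathan–Ramanathan theorem is an idea of Gille; see [Gi], the appendix to [B/K], and also [Če, §3]. Here we first remove the local obstructions by a change of variable that keeps $0$ and $\infty$ rational.

**Proposition 3.2.** *Let $G$ be a quasitrivial $k$-group, and let $\mathcal P$ be a $G$-torsor over $k(t)$ that is trivial over $k((t))$. Then there are $a\in k^\times$ and $n\ge1$ such that $\mathcal P$ is trivial over $k(u)$, where $u^n=at$.*

*Proof.* We may assume that $G$ is reductive. The torsor extends to the complement in $\mathbb G_m$ of finitely many closed points. Let $K_i$ be their residue fields and $\theta_i\in K_i^\times$ the values of $t$ there. Choose $a\ne0$ so that each $a\theta_i$ lies in the maximal ideal of the normalization of $\mathcal O$ in $K_i$.

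The extension $k(u)/k(t)$ is Galois and unramified at these points. Its completions above the $i$-th point are isomorphic to $K_{i,n}((t-\theta_i))$, where $K_{i,n}=K_i((a\theta_i)^{1/n})$. As $n$ varies, these fields form a tower whose union is henselian and discretely valued. By Lemma 3.1 its residue field has cohomological dimension at most 1. By Theorem 1.1 (i), $\mathcal P$ has a point over its completion. By smoothness it has a point over the union, hence at a finite level.

So for suitable $n$, the torsor $\mathcal P_{k(u)}$ is trivial over the completions at $u=0$ and at all points above the $\theta_i$. It therefore extends to $\mathbb A^1_k$. By [RR], a torsor on $\mathbb A^1_k$ under a connected reductive group is constant in characteristic zero. Finally, $H^1(k,G)=1$. ∎

## §4. Theorem B

We keep the hypotheses of §3. In type (a) we fix a coefficient field $k_0\subset\mathcal O$.

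**Lemma 4.1.** *Let $H$ be a standard $k$-group, with a presentation $1\to H^{\rm tor}\to P_1\to P_2\to1$ by quasitrivial tori, and let $\xi\in H^1(k,H)$. These data are defined over a subfield $k_1\subset k$ of transcendence degree 2 over $k_0$, such that $k_1=\mathrm{Frac}(\mathcal O\cap k_1)$ and $\mathfrak m\cap k_1\ne0$.*

*Proof.* Let $H_0$ be the split form of $H$ over $k_0$. The pair $(H,\xi)$ is a twist of $H_0$ and its trivial torsor by a cocycle with values in a linear $k_0$-group $H_0\rtimes(H_0^{\rm ad}\rtimes\Delta)$, with $\Delta$ finite. By [CGR, Thm. 1.1], the cocycle can be chosen with values in a finite $k_0$-subgroup. All our data are then determined by homomorphisms from $\mathrm{Gal}(L/k)$ to constant groups, for some finite Galois extension $L/k$. So it suffices to find $k_1$ as in the statement, algebraically closed in $k$, with $L\subset k\cdot\overline k_1$.

In type (b), take for $k_1$ the algebraic closure in $k$ of $\kappa(\pi)$, or of $k_0(x,\pi)$ if $\kappa=k_0((x))$. This works because $L$ is contained in a field $\kappa'((\pi^{1/n}))$ with $\kappa'/\kappa$ finite.

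In type (a), $\mathcal O$ is finite over $k_0[[x,y]]$. The Galois closure of $L$ over $k_0((x,y))$ defines an étale cover of $k_0[[x,y]][1/f]$, for some squarefree $f$. After a formal change of coordinates, $f$ is a polynomial ([Sa]). Let $k_0[x,y]^h$ be the henselization at the origin. By Popescu's theorem [Po], $k_0[[x,y]]$ is a filtered colimit of smooth $k_0[x,y]^h$-algebras. Smooth base change for $R^1j_*$ of a finite group ([SGA4, XVI, 1.2]) then shows that the cover comes from $k_0[x,y]^h[1/f]$. Take for $k_1$ the algebraic closure of $k_0(x,y)$ in $k$.

In both cases $k_1=\mathrm{Frac}(\mathcal O\cap k_1)$, because $\mathcal O$ is normal. ∎

We now describe two complementary discs and their common boundary, in the manner of formal patching (cf. [HH]). Fix a nonzero $c\in\mathfrak m$, and put $B=\mathcal O[[t]]$. Let $A$ be the $c$-adic completion of $B[1/t]$. Its elements are the series $\sum_{i\in\mathbb Z}r_it^i$ with $r_i\in\mathcal O$ and $r_i\to0$ $c$-adically as $i\to-\infty$. Let $C\subset A$ consist of the series with $r_i=0$ for $i>0$. Put
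$$B'=(1+cB[1/t])^{-1}B[1/t],\qquad \mathcal B=B'[1/c],\qquad\mathcal A=A[1/c].$$
Give $\mathcal A$ the topology defined by the subgroups $c^jA$. Then $\mathcal B$ is dense in $\mathcal A$, and $1+cA$ consists of units.

**Lemma 4.2.**

(i) *$A$ is a normal domain. The rings $\mathcal A$ and $\mathcal B$ are Dedekind domains or fields, and $\mathcal A\cap\mathrm{Frac}(B)=\mathcal B$.*

(ii) *If $q\in\mathcal A$ is nonzero and $(x_j)$ is a sequence in $\mathcal A$ with $qx_j\to0$, then $x_j\to0$.*

(iii) *Every $\gamma\in1+cM_N(A)$ is a product $\gamma_1\gamma_2$ with $\gamma_1\in\mathrm{GL}_N(B)$ and $\gamma_2\in\mathrm{GL}_N(C)$.*

(iv) *$C[1/c]\cap\mathrm{Frac}(B)\subset k(t)$.*

*Proof.* (i) The ring $B[1/t]$ is excellent and normal of dimension at most 2. So $A$ is noetherian and normal of dimension at most 2. Every irreducible component of the spectrum of $A/cA=(\mathcal O/c)((t))$ contains the point defined by $\mathfrak m$. Thus $\mathrm{Spec}\,A$ is connected, and $A$ is a domain. The element $c$ lies in the Jacobson radicals of $A$ and $B'$, so $\mathcal A$ and $\mathcal B$ have dimension at most 1. The map $B'\to A$ is faithfully flat, so $A\cap\mathrm{Frac}(B)=B'$.

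(ii) We may assume $q\in A$. By the Artin–Rees lemma there is $j_0$ such that $qA\cap c^jA\subset qc^{j-j_0}A$ for all $j\ge j_0$. After clearing powers of $c$, it follows that $x\in\mathcal A$ and $qx\in c^jA$ imply $x\in c^{j-j_0}A$.

(iii) Suppose $\gamma=1+c^j\mu$ with $j\ge1$. As $A=B+C$, we can write $\mu=\mu_1+\mu_2$ with $\mu_1\in M_N(B)$ and $\mu_2\in M_N(C)$. Then
$$(1+c^j\mu_1)^{-1}\gamma(1+c^j\mu_2)^{-1}\equiv1\pmod{c^{j+1}}.$$
Iterate, using that $B$ and $C$ are $c$-adically complete.

(iv) Let $f\in C\cap\mathrm{Frac}(B)$. Then $f\in B'$, so $qf\in B$ for some $q\in t^m+cB$. By Weierstrass preparation we may replace $q$ by a nonzero polynomial in $\mathcal O[t]$. The series $qf$ then has no negative terms and only finitely many positive ones, so it is a polynomial. ∎

**Theorem 4.3** (Theorem B). *Let $H$ be a connected linear $k$-group, and let $\xi\in H^1(k,H)$ have trivial image in $H^1(k,F_1)$. Then some class in $H^1(k(t),H)$ equals $\xi$ over $k((t))$ and is trivial over $k((1/t))$.*

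*Proof.* By Proposition 2.3 we may assume that $H$ is standard. Let $S$ be its derived group, let $T=H/S$, and let $1\to T\to P_1\to P_2\to1$ be a presentation. Descend these data and $\xi$ to a field $k_1$ as in Lemma 4.1, and put $\mathcal O_1=\mathcal O\cap k_1$.

By Hilbert's theorem 90, the image of $\xi$ in $H^1(k_1,T)$ is the class of the fibre of $P_1\to P_2$ at some $b\in P_2(k_1)$. Choose a homomorphism $P_2\to P_1$ whose composite with $P_1\to P_2$ is the $m$-th power map, for some $m\ge1$. Thus $m$-th powers in $P_2$ lift to $P_1$.

Embed $H$ in $\mathrm{GL}_N$. Put $W=\mathrm{GL}_N/S$ and $Y=\mathrm{GL}_N/H$, and let $y_0\in Y$ be the base point. The variety $Y$ is affine. Choose a nonzero $c\in\mathfrak m\cap\mathcal O_1$ such that all these objects and maps extend over $\mathcal O_1[1/c]$ with the same properties. In particular, $P_2$ is the group of units of a finite étale $\mathcal O_1[1/c]$-algebra, and $b$ is one of these units. Replacing $c$ by a power, we may assume that $cb$ is integral over $\mathcal O_1$.

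Let $s$ be a variable, and put
$$\beta=\frac{s+c^2b}{s+c^2}\in P_2(k_1(s)).$$
Let $\mathcal T$ be the fibre of $P_1\to P_2$ at $\beta$.

We use the rings of Lemma 4.2 with $t=s^{1/n}$, and index them by $n$ when necessary. The integer $n$ will be replaced by a multiple finitely many times. Let $\Omega$ be the algebraic closure of $k_0(s)$ in $\bigcup_nk_0((s^{1/n}))$. It is algebraically closed. Put
$$K=k_1\cdot\Omega\subset\bigcup_n\mathrm{Frac}(B_n).$$
*The field $K$ is algebraic over $k_1(s)$, and it is geometric*, since it has transcendence degree at most 2 over $\Omega$.

By Lemma 1.2 there are a point $z\in Y(K)$ and an isomorphism of $T$-torsors $\iota:\mathcal T_K\to W_z$. The fibres of $\mathrm{GL}_N\to W$ are $S$-torsors, so Theorem 1.1 (i) gives:

$(*)$ If $K'/K$ is algebraic and $\tau\in\mathcal T(K')$, there is $g\in\mathrm{GL}_N(K')$ above $\iota(\tau)$. In particular $gy_0=z$.

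*Step 1: the centre of the disc.* The element $\beta/b$ lies in $P_2(k_1[[s]])$ and takes the value 1 at $s=0$. So it has an $m$-th root there, whose coordinates are algebraic over $k_1(s)$. Adjoining them to $K$ gives a geometric subfield of $\bigcup_nk((s^{1/n}))$. Over this subfield, $\mathrm{cl}(z)$ and $\xi$ have the same image in $H^1(-,T)$, so they are equal by Lemma 1.2. For suitable $n$ we therefore have $z\in Y(\mathrm{Frac}\,B)$ and
$$\mathrm{cl}(z)=\xi\quad\text{in }H^1(k((t)),H).\tag{4.1}$$

*Step 2: the boundary of the disc.* We have
$$\beta=\big(1+c\,(cb)s^{-1}\big)\big(1+c^2s^{-1}\big)^{-1}.$$
Since $cb$ is integral, the binomial series converges and gives an $m$-th root of $\beta$ in $P_2(\mathcal A_1)$. Its coordinates are algebraic over $k_1(s)$. We obtain a point $\tau\in P_1(\mathcal A_1)$ above $\beta$, with algebraic coordinates.

By $(*)$, for suitable $n$ there is $g\in\mathrm{GL}_N(\mathrm{Frac}\,A)$ above $\iota(\tau)$, with entries algebraic over $k_1(s)$. Choose a nonzero $d\in\mathcal O_1[s]$ such that the entries of $dg$ and $dg^{-1}$ are integral over $\mathcal O_1[s]$. As $A$ is normal,
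$$z=gy_0,\qquad dg,\ dg^{-1}\in M_N(A).\tag{4.2}$$

*Step 3: the poles of $g$.* Let $\hat{\mathcal B}$ and $\hat{\mathcal A}$ be the $d$-adic completions of $\mathcal B$ and $\mathcal A$. They are finite products, possibly empty, of complete discrete valuation rings. We claim that, after enlarging $n$:

(α) $S$ is quasisplit over $\hat{\mathcal B}$;

(β) there are $\tau'\in P_1(\hat{\mathcal B})$ above $\beta$ and $h\in\mathrm{GL}_N(\hat{\mathcal B}[1/d])$ above $\iota(\tau')$.

Let $n_0$ be a level at which $z$, $\iota$ and $g$ are defined. Let $v$ be the valuation attached to one of the finitely many primes of $\mathcal B_{n_0}$ containing $d$. Extend $v$ to $\bigcup_n\mathrm{Frac}(B_n)$. The extension is discrete, because $s$ is a unit. It is trivial on $\Omega$, because $k_0(s)\subset\mathcal B_{n_0}$. It is nontrivial on $K$, because $v(d)>0$.

Let $V$ be the henselization of the valuation ring of $v|_K$. Its residue field has transcendence degree at most 1 over $\Omega$, hence cohomological dimension at most 1. The ring $V$ contains $\mathcal O_1[1/c]$. Also $\beta\in P_2(V)$, since $\beta\in P_2(\mathcal B_{n_0})$ by Step 2 and Lemma 4.2 (i).

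By Steinberg's theorem [St1] and Hensel's lemma, $S_V$ is quasisplit and $\beta$ lifts to $P_1(V)$. We may apply $(*)$ to this lift, over $\mathrm{Frac}(V)$. The resulting objects are defined over the henselization at $v$ of $\mathrm{Frac}(B_n)$, for some $n$. Since $\mathrm{Frac}(B_n)/\mathrm{Frac}(B_{n_0})$ is Galois, they also exist at all the other primes above the given one. This proves the claim. From now on $n$ is fixed.

The element $h^{-1}g$ lies in $H(\hat{\mathcal A}[1/d])$, and its image in $T$ is $\tau'^{-1}\tau\in T(\hat{\mathcal A})$. By (α), the group $H_{\hat{\mathcal B}}$ has a maximal torus whose intersection with $S$ is quasitrivial. So $H(\hat{\mathcal A})\to T(\hat{\mathcal A})$ is onto, and we can write
$$g=h\,g'\epsilon,\qquad g'\in S(\hat{\mathcal A}[1/d]),\quad\epsilon\in H(\hat{\mathcal A}).$$

Over a field, the points of a quasisplit simply connected group are generated by the points of the unipotent radicals of two opposite Borel subgroups ([St2]). These radicals are affine spaces. Thus $g'=\varphi(a)$ for a morphism $\varphi:\mathbb A^r\to S$ defined over $\hat{\mathcal B}[1/d]$. Rescaling the coordinates by a power of $d$, we may take $a\in\hat{\mathcal A}^r$.

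Put $\Phi=h\varphi:\mathbb A^r\to\mathrm{GL}_N$. Then
$$\Phi\cdot y_0=z,\qquad\det\Phi=\det h,\qquad g=\Phi(a)\epsilon.\tag{4.3}$$
Replacing $d$ by a power, we may assume that the entries of $d\Phi$ and $d\Phi^{-1}$ are polynomials with coefficients in $\hat{\mathcal B}$.

*Step 4: approximation.* We now approximate $g$ by matrices over $\mathrm{Frac}(B)$ that keep the form (4.3) at the poles.

Choose a matrix $\Psi$ of polynomials over $\mathcal B$ congruent to $d\Phi$ modulo $d^2$. Choose $\tilde a\in\mathcal A^r$ and $\tilde\epsilon\in M_N(\mathcal A)$ congruent to $a$ and $\epsilon$ modulo $d^2$. Then
$$dg=\Psi(\tilde a)\tilde\epsilon+d^2\mu\qquad\text{with }\mu\in M_N(\mathcal A).$$
Choose a sequence $(a_j,\epsilon_j,\mu_j)$ with entries in $\mathcal B$ converging to $(\tilde a,\tilde\epsilon,\mu)$, and put
$$g_j=d^{-1}\big(\Psi(a_j)\epsilon_j+d^2\mu_j\big)\in M_N(\mathcal B[1/d]).$$
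Then $dg_j\to dg$ in $M_N(\mathcal A)$. Moreover $g_j-\Phi(a_j)\epsilon_j\in dM_N(\hat{\mathcal B})$. Since $d\Phi^{-1}$ has integral coefficients,
$$g_j=\Phi(a_j)\epsilon'_j\qquad\text{with }\epsilon'_j\in M_N(\hat{\mathcal B}).\tag{4.4}$$

Put $\delta_j=\det g_j/\det g$. By (4.2) it lies in $\mathcal A[1/d]$. By (4.3) and (4.4) it equals $\det\epsilon'_j/\det\epsilon$, which lies in $\hat{\mathcal A}$. Hence $\delta_j\in\mathcal A$. We have $\det(dg)\,\delta_j=\det(dg_j)\to\det(dg)$, so $\delta_j\to1$ by Lemma 4.2 (ii). For large $j$, then, $\delta_j$ is a unit of $\mathcal A$. It follows that $g_j\in\mathrm{GL}_N(\mathcal A[1/d])$ and $\epsilon'_j\in\mathrm{GL}_N(\hat{\mathcal A})$.

Consider $z_j=g_j^{-1}z\in Y(\mathrm{Frac}\,B)$. We have
$$z_j=g_j^{-1}g\,y_0\in Y(\mathcal A[1/d])\qquad\text{and}\qquad z_j=\epsilon_j'^{-1}y_0\in Y(\hat{\mathcal A}).$$
As $Y$ is affine, $z_j\in Y(\mathcal A)$.

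Let $f$ be a regular function on $Y$ over $\mathcal O_1[1/c]$. Then $f(z_j)$ is a fixed polynomial in the entries of $g^{-1}g_j$ and in $\delta_j^{-1}$. We have $d^2g^{-1}g_j\to d^2\cdot\mathrm{Id}$ and $\delta_j^{-1}\to1$. So $d^\nu f(z_j)\to d^\nu f(y_0)$ for some $\nu$, and Lemma 4.2 (ii) gives $f(z_j)\to f(y_0)$. Thus $z_j\to y_0$ in $Y(\mathcal A)$.

*Step 5: gluing.* The morphism $\mathrm{GL}_N\to Y$ is smooth and $A$ is $c$-adically complete. By the implicit function theorem ([GR, Prop. 5.4.29]), the map $\mathrm{GL}_N(\mathcal A)\to Y(\mathcal A)$ is open. So for large $j$ we have $z_j=\gamma y_0$ with $\gamma\in1+cM_N(A)$.

Factor $\gamma=\gamma_1\gamma_2$ as in Lemma 4.2 (iii), and put
$$w=\gamma_1^{-1}g_j^{-1}z=\gamma_2y_0.$$
The coordinates of $w$ lie in $\mathrm{Frac}(B)\cap C[1/c]$. Hence $w\in Y(k(t))$ by Lemma 4.2 (iv).

Since $\mathrm{Frac}(B)\subset k((t))$, the first expression for $w$ and (4.1) show that $\mathrm{cl}(w)=\xi$ over $k((t))$. Since $C\subset k[[1/t]]$, the second shows that $\mathrm{cl}(w)$ is trivial over $k((1/t))$. ∎

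## §5. Theorem A

**Theorem 5.1** (Theorem A). *Let $k$ be of type* (a) *or* (b). *Let $X$ be a homogeneous space of a connected linear $k$-group $G$, with connected geometric stabilizer and with a $k$-point. Then $\rho:X_c(k)/R\to H^1(k,F)$ is bijective.*

*Proof.* Surjectivity is [CT/K, Thm. 6.1]. By [CT/K, Lemma 1.5], we may assume that $G$ is quasitrivial.

Let $x,y\in X_c(k)$ satisfy $\rho(x)=\rho(y)$. By Lemma 1.3 (ii) we may assume that $x,y\in X(k)$. Let $H$ be the stabilizer of $x$, and put $\xi=\mathrm{cl}(y)$. By Lemma 1.4, $\xi$ has trivial image in $H^1(k,F_1)$.

We first reduce to the case where $\mathcal O$ is complete and normal. Only type (a) needs comment. Replace $\mathcal O$ by its normalization. Its completion is then a normal domain, with fraction field $\hat k$. By Artin approximation ([Po]), a $k$-scheme of finite type with a $\hat k$-point has a $k$-point. Apply this to the scheme of chains of morphisms $\mathbb P^1\to X_c$, of given length and degrees, joining $x$ to $y$. It shows that $R$-equivalence over $\hat k$ implies $R$-equivalence over $k$.

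Theorem 4.3 now gives $\eta\in H^1(k(t),H)$, equal to $\xi$ over $k((t))$ and trivial over $k((1/t))$. Its image in $H^1(k(t),G)$ is trivial over $k((t))$. By Proposition 3.2, this image is trivial over $k(u)$, where $u^n=at$. Hence $\eta_{k(u)}=\mathrm{cl}(w)$ for some $w\in X(k(u))$.

Over $k((u))$ the point $w$ lies in the orbit of $y$, and over $k((1/u))$ it lies in the orbit of $x$. Extend $w$ to a morphism $\mathbb P^1_k\to X_c$. By Lemma 1.3 (i), $w(0)$ is $R$-equivalent to $y$, and $w(\infty)$ to $x$. ∎

**Corollary 5.2.** *Keep the hypotheses of Theorem 5.1.*

(i) *$R$-equivalence and rational equivalence coincide on $X_c(k)$.*

(ii) *If $k$ is of type* (a), *then $X_c(k)/R$ is finite.*

(iii) *If $G$ is quasitrivial and the geometric stabilizer has no nontrivial toric quotient, then $X_c(k)/R$ is a single point and $\deg:CH_0(X_c)\to\mathbb Z$ is an isomorphism.*

*Proof.* Evaluation of a torsor under a torus factors through $CH_0(X_c)$ ([CT/San1, Prop. 12]), which gives (i). The group $H^1(k,F)$ is finite by [CTGiPa, Thm. 3.4], which gives (ii). In (iii), $\mathrm{Pic}(\overline X_c)$ is stably a permutation module ([CT/K, Prop. 3.1]). So $H^1(E,F)=0$, and $X_c(E)/R$ is a point, for every finite extension $E/k$. Each closed point is then rationally equivalent to a multiple of $e$. ∎

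## §6. Function fields of surfaces

In this section $k=k_0(\Sigma)$, where $\Sigma$ is a surface over an algebraically closed field $k_0$, and $X$ is as in Theorem A. There is no small element $c$ with which to glue discs. The first step of the construction still gives the following.

**Proposition 6.1.** *Let $x,y\in X_c(k)$ satisfy $\rho(x)=\rho(y)$. There are a smooth projective connected curve $\Gamma$ over $k_0$, points $\gamma_0,\gamma_\infty\in\Gamma(k_0)$, and a morphism $w:\Gamma_k\to X_c$, such that $w(\gamma_0)$ is $R$-equivalent to $y$ and $w(\gamma_\infty)$ to $x$.*

*Proof.* As in §5, we may assume that $G$ is quasitrivial and that $x,y\in X(k)$. Let $H$ be the stabilizer of $x$. By Lemma 1.4 and Proposition 2.3, $\mathrm{cl}(y)$ comes from a class $\xi'\in H^1(k,H')$ with $H'$ standard. Take a presentation $1\to H'^{\,\rm tor}\to P_1\to P_2\to1$, and choose $b\in P_2(k)$ such that $\partial b$ is the image of $\xi'$. Put $\beta=(s+b)/(s+1)$.

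Let $\Omega$ be an algebraic closure of $k_0(s)$. The field $K=\mathrm{Frac}(k\otimes_{k_0}\Omega)$ is geometric. By Lemma 1.2, $\partial\beta$ lifts to a class $\eta\in H^1(K,H')$. Since $H^1(K,G)=1$, the image of $\eta$ in $H^1(K,H)$ is $\mathrm{cl}(w)$ for some $w\in X(K)$. This point is defined over $k(\Gamma)$ for some finite extension $k_0(\Gamma)\subset\Omega$ of $k_0(s)$. It gives a morphism $\Gamma_k\to X_c$.

Embed $\Omega$ in the field of Puiseux series in $s$ over $k_0$. This determines a point $\gamma_0\in\Gamma(k_0)$ above $s=0$. Step 1 of the proof of Theorem 4.3 shows that $\eta=\xi'$ over some $k((s^{1/n}))$. So $w(\gamma_0)$ is $R$-equivalent to $y$, by Lemma 1.3 (i). As $\beta(\infty)=1$, the same argument with $1/s$ gives $\gamma_\infty$. ∎

**Theorem 6.2** (Theorem C).

(i) *Two points of $X_c(k)$ are rationally equivalent if and only if they have the same image in $H^1(k,F)$. The set of rational equivalence classes of $k$-points is in bijection with the finite group $H^1(k,F)$.*

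(ii) *If $k_0=\mathbb C$, each fibre of $\rho$ is a single point or has the cardinality of the continuum.*

*Proof.* (i) Rationally equivalent points have the same image, by [CT/San1, Prop. 12]. Conversely, suppose $\rho(x)=\rho(y)$, and take $w$ as in Proposition 6.1. It induces a homomorphism from $\mathrm{Pic}^0(\Gamma)$ to the degree zero part of $CH_0(X_c)$. The source is divisible, since $k_0$ is algebraically closed. The target has finite exponent, since $X_c$ is unirational (cf. [CT2]). So the homomorphism is zero, and $w(\gamma_0)$ is rationally equivalent to $w(\gamma_\infty)$. The last assertion follows from [CT/K, Thm. 6.1] and [CTGiPa, Thm. 3.4].

(ii) Suppose that a fibre has cardinality less than the continuum. Let $x,y$ represent classes in it, and take $w$ as above. By the proof of (i), all the points $w(\gamma)$ with $\gamma\in\Gamma(\mathbb C)$ lie in this fibre.

Choose a countable algebraically closed field $C_0\subset\mathbb C$ over which $\Sigma,\Gamma,\gamma_0,\gamma_\infty$ are defined, and such that $X_c$ and $w$ are defined over $k'=C_0(\Sigma)$. The set $\Gamma(\mathbb C)$ contains a continuum of points that are algebraically independent over $C_0$. Two of them have $R$-equivalent images under $w$.

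A chain of rational curves joining these images involves only a finitely generated extension of $C_0$. So there are a smooth projective $C_0$-variety $V$ and a surjective morphism $(p,q):V\to\Gamma\times\Gamma$ such that $w\circ p$ and $w\circ q$ are $R$-equivalent in $X_c(k'(V))$.

Choose a point of $V(C_0)$ above $(\gamma_0,\gamma_\infty)$. Local parameters at this point embed $k'(V)$ in an iterated Laurent series field over $k'$. On a projective variety, $R$-equivalence is preserved by specialization (see [K]). Hence $w(\gamma_0)$ and $w(\gamma_\infty)$ are $R$-equivalent, and so are $x$ and $y$. ∎

The argument of Corollary 5.2 (iii) now gives:

**Corollary 6.3.** *If $G$ is quasitrivial and the geometric stabilizer has no nontrivial toric quotient, then $\deg:CH_0(X_c)\to\mathbb Z$ is an isomorphism.* ∎

By Theorem 6.2, what remains of [CT/K, Question 6.2] for complex surfaces is the following.

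**Question 6.4.** *For $k=\mathbb C(\Sigma)$, is $X_c(k)/R$ always countable?*
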